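# Non-Gaussian Continuum Limits and Regularization Dependence of Four-Dimensional Lattice $\varphi^4$ Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Four-dimensional $\varphi^4$ theory is trivial when it is regularized as a nearest-neighbor ferromagnet. More than four decades ago, Gallavotti and Rivasseau observed that the bare kinetic term may also have the antiferromagnetic sign, and asked whether non-Gaussian continuum limits then exist. We prove that they do. The nearest-neighbor action on the $F_4$ lattice has a continuum limit that is a non-Gaussian Wightman field, whereas the antiferromagnetic action on the hypercubic lattice has none. We further construct one finite-range discretization of the Laplacian for which every even Euclidean scalar field is a continuum limit. Only the three usual bare parameters are adjusted, and the quartic coupling is always positive.

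---

The $\varphi^4$ interaction is the basic example of a perturbatively renormalizable field theory in four dimensions. To define it beyond perturbation theory, one discretizes the Laplacian and lets the bare mass, coupling and wave-function constant depend on the lattice spacing. The triviality conjecture asserts that the resulting continuum limits are Gaussian. For nearest-neighbor ferromagnets in the symmetric phase, this was proved above four dimensions by Aizenman [1] and Fröhlich [2]. In four dimensions it was first established at weak coupling [3], and then at every coupling by Aizenman and Duminil-Copin [4]. Panis [5] extended their method to reflection positive long-range ferromagnets.

These theorems do not cover all choices of counterterms. Gallavotti and Rivasseau [6,7] pointed out that renormalization does not dictate the sign of the bare kinetic term, and proposed antiferromagnetic cutoff actions as a route to non-Gaussian limits (see also [8]). The correlation inequalities used in [1,2,4,5] are then unavailable. Antiferromagnetic actions have been studied by simulation [9] and in perturbation theory [10]. To our knowledge, it has remained open whether triviality holds in its unrestricted form, that is, for every discretization and every choice of bare parameters.

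In this Letter we show that it does not. We first construct a discretization whose continuum limits include every field with the symmetries of the action. We then show that non-Gaussian limits already occur for a standard discretization, the $F_4$ lattice [11]. Finally, we show that the antiferromagnetic sign produces nothing on the hypercubic lattice, so the choice of discretization is essential.

Let $\mathbb L\subset\mathbb Z^d$ be a lattice with volume $v_0$ per site. A discretization of the Laplacian is given by finitely many real numbers $J_r=J_{-r}$, $r\in\mathbb L$, through
$$
(\Delta\varphi)_x=\sum_rJ_r(\varphi_{x+r}-\varphi_x),\qquad \varepsilon(k)=\sum_rJ_r(1-\cos k\cdot r).
$$
We call it *admissible* if $\varepsilon(k)=|k|^2+O(|k|^4)$, and $\varepsilon(k)>0$ outside the reciprocal lattice. Thus it has the correct classical continuum limit and no doublers. On the torus $\mathbb L/L\mathbb Z^d$, with $L$ even, consider the probability measure proportional to
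$$
\exp\Big[-\sum_x\Big(\frac\zeta2\varphi_x(-\Delta\varphi)_x+\frac\mu2\varphi_x^2+\lambda\varphi_x^4\Big)\Big]\prod_x\mathrm d\varphi_x,\qquad \zeta,\mu\in\mathbb R,\quad\lambda>0. \tag{1}
$$
The antiferromagnetic case is $\zeta<0$. Extend $\varphi$ periodically. At lattice spacing $a$, the smeared field is
$$
\Phi(f)=v_0a^d\sum_xf(ax)\varphi_x .
$$
Powers of $a$ and the normalization of the field are absorbed into $\zeta,\mu,\lambda$. All test functions are real.

A *cutoff sequence* is a sequence of parameters $(a_n,L_n,\zeta_n,\mu_n,\lambda_n)$ with $a_n\to0$ and $a_nL_n\to\infty$. The discretization does not depend on $n$. Write $\Phi_n$ for the corresponding fields, and $\mathbb R^{dk}_{\ne}$ for the set of $k$-tuples of distinct points. We say that the *Schwinger functions converge* to $(S_k)$ if
$$
\langle\Phi_n^{\otimes k}(f)\rangle\longrightarrow\int S_k\,f\qquad\text{for all }k\ge1,\ f\in C_c^\infty(\mathbb R^{dk}_{\ne}). \tag{2}
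$$
These are the data from which a relativistic field is reconstructed [12]. The odd Schwinger functions vanish.

Let $\Gamma$ be the group of order four generated by the sign change $\varphi\mapsto-\varphi$ and the inversion $x\mapsto-x$. A law is *symmetric* if it is invariant under translations and under $\Gamma$. Every measure (1) is symmetric. Our main results are Theorems 1 and 2.

**Theorem 1 (Universal discretization).** *For each $d\ge2$ there is an admissible discretization on $\mathbb Z^d$ with the following properties.*

*(a) For every symmetric probability measure $\nu$ on $\mathcal S'(\mathbb R^d)$, there is a cutoff sequence with $\zeta_n<0$ such that $\Phi_n(f)$ converges in law to $\Phi(f)$ under $\nu$, for all $f\in C_c^\infty(\mathbb R^d)$. If all moments of $\nu$ are finite, the moments can be made to converge as well.*

*(b) Let $S_2,S_4,\dots$ be real continuous functions on the sets $\mathbb R^{dk}_{\ne}$, invariant under permutations, translations and inversion. There is a cutoff sequence with $\zeta_n<0$ whose Schwinger functions converge to these functions.*

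*In both cases the $L_n$ may be increased arbitrarily.*

The last statement allows the infinite-volume limit to be taken first. Part (b) applies to every parity-invariant Hermitian scalar Wightman field whose odd correlations vanish. Hence, if any such field in four dimensions has nontrivial scattering, it is a continuum limit of (1). A proof that $\varphi^4_4$ cannot scatter in any regularization would therefore have to exclude all such fields, however they are constructed.

The discretization in Theorem 1 has a very large range and coefficients of both signs, and we do not claim that it has hypercubic symmetry or reflection positivity. A much simpler one already gives a non-Gaussian limit. The $F_4$ lattice consists of the points of $\mathbb Z^4$ with even coordinate sum, so $v_0=2$. Its nearest-neighbor Laplacian has $J_r=1/6$ for the 24 vectors $r=\pm e_i\pm e_j$, $i<j$.

**Theorem 2 (The $F_4$ lattice).** *Let $\chi_1,\chi_2,\chi_3$ be independent free fields of mass $m>0$ on $\mathbb R^4$. For the nearest-neighbor Laplacian of the $F_4$ lattice, there is a cutoff sequence with $\zeta_n<0$ whose Schwinger functions converge to those of $\chi_1\chi_2\chi_3$.*

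The limit is a Wick polynomial, and hence a Wightman field with a mass gap. If $C_m$ is the free covariance and $C_{ij}=C_m(x_i-x_j)$, then
$$
S_2=C_{12}^3,\qquad S_4=(C_{12}C_{34}+C_{13}C_{24}+C_{14}C_{23})^3 .
$$
The connected four-point function is strictly positive. In a ferromagnet this sign is forbidden by the Lebowitz inequality.

The mechanism is frustration. For $\zeta<0$ the soft modes lie at the maxima of $\varepsilon$ and act as separate fields, as in [9,10]. On the $F_4$ lattice there are three maxima, and their momenta add up to zero. The quartic term therefore couples the product of the three soft fields to the slowly varying part of $\varphi$. The hypercubic lattice has only one maximum, and there the outcome is different.

**Theorem 3 (The hypercubic lattice).** *For the nearest-neighbor Laplacian on $\mathbb Z^d$, suppose that $\zeta_n\le0$ and that the Schwinger functions converge to continuous functions $S_k$ on $\mathbb R^{dk}_{\ne}$. Then $S_k=0$ for every $k\ge1$.*

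The proof of Theorem 1 encodes a computation in the ground states of the quadratic form. Related encodings are known for Ising models with site-dependent couplings [13,14], and for translation-invariant models with larger spin spaces [15]. The action (1) offers only one two-valued spin per site, translation-invariant pair couplings, and no magnetic field. Lemma 5 shows that these suffice. We use one substantial external result, the subshift simulation theorem of Durand, Romashchenko and Shen [17] and of Aubrun and Sablik [18], which builds on work of Hochman [16]. Chazottes and Hochman [19] applied such simulations to zero-temperature limits. Placing different limit laws at different scales follows the idea of Doeblin's universal laws [20].

These results answer the question of Gallavotti and Rivasseau about non-Gaussian limits. They do not construct a four-dimensional theory with nontrivial scattering: the field in Theorem 2 has trivial scattering, and Theorem 1 takes its target as given. Two further questions remain. One is whether a universal discretization can be reflection positive. The other is whether triviality holds for every admissible discretization when $\zeta>0$.

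&nbsp;

*Proof of Theorem 1:* For an integer $R\ge1$, let $\mathcal F_R$ be the set of functions supported in $[-R,R]^d$ whose supremum norm and Lipschitz constant are at most $R$. For random fields with finite moments, put
$$
\rho_R(\Phi,\Psi)=\sup_{f\in\mathcal F_R}\Big(\big|\mathbb Ee^{i\Phi(f)}-\mathbb Ee^{i\Psi(f)}\big|+\sum_{k\le R}\big|\mathbb E\Phi(f)^k-\mathbb E\Psi(f)^k\big|\Big).
$$
We first deduce the theorem from an approximation result for bounded fields.

**Proposition 4.** *There is an admissible discretization on $\mathbb Z^d$ with the following property. Let $\Psi$ be a uniformly bounded random function on $\mathbb R^d$ with symmetric law, and let $R\ge1$. Then there are $a\le1/R$, $\zeta<0$, $\mu\in\mathbb R$ and $\lambda>0$ such that the field of (1) satisfies $\rho_R(\Phi,\Psi)\le1/R$ for all sufficiently large $L$.*

For (a), convolve the field of law $\nu$ with an even mollifier of width $1/n$. Truncate its values to $[-A_n,A_n]$, and call the result $\Psi_n$. Choose $A_n$ so large that the truncation changes the field on $[-n,n]^d$ with probability at most $1/n$. Then $\Psi_n(f)\to\Phi(f)$ in probability.

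If all moments are finite, require also that the truncation error at the origin have $L^n$ norm at most $1/n$. By the closed graph theorem, $f\mapsto\Phi(f)$ is continuous from $\mathcal S$ to each $L^q(\nu)$, so $\Psi_n(f)\to\Phi(f)$ in each $L^q$. Applying Proposition 4 to $\Psi_n$ with $R=n$ proves (a).

For (b), put $h=1/n$ and $M=n^2$. On sign configurations $\xi$ of the torus $(\mathbb Z/M\mathbb Z)^d$, consider the following density with respect to the uniform measure:
$$
1+\sum_B\delta^{|B|}S_{|B|}(hB)\prod_{x\in B}\xi_x .
$$
The sum is over nonempty sets of even size that have a lift to $\mathbb Z^d$ of diameter less than $M/3$, and $S_{|B|}$ is evaluated on that lift. For small $\delta>0$ this is a symmetric probability density.

Let $\Psi_n(x)=\delta^{-1}\xi_{\lfloor x/h+U\rfloor}$, where $U$ is independent and uniform in $[0,1)^d$. This field is bounded and symmetric. On a compact subset of $\mathbb R^{dk}_{\ne}$, for even $k$ and large $n$, orthogonality of the monomials in $\xi$ gives
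$$
\mathbb E\prod_{i=1}^k\Psi_n(x_i)=\mathbb E\,S_k\big(h\lfloor x_1/h+U\rfloor,\dots,h\lfloor x_k/h+U\rfloor\big).
$$
The right side converges uniformly to $S_k$.

Choose $\Phi_n$ with $\rho_n(\Phi_n,\Psi_n)\le1/n$. A Fourier expansion writes any $f\in C_c^\infty(\mathbb R^{dk})$ as $\sum_\alpha c_\alpha f_{\alpha,1}\otimes\dots\otimes f_{\alpha,k}$, with $\sum|c_\alpha|<\infty$ and all factors in one $\mathcal F_R$. By polarization, the expectations of $\Phi_n^{\otimes k}(f)$ and $\Psi_n^{\otimes k}(f)$ differ by $O(1/n)$. This proves (b).

Proposition 4 requires two lemmas. A *subshift of finite type* (SFT) over a finite alphabet $\mathcal A$ is the set of $y\in\mathcal A^{\mathbb Z^d}$ that avoid all translates of finitely many finite patterns. By passing to overlapping blocks, we may assume that the forbidden patterns are nearest-neighbor pairs, and that any given local function depends on a single letter. Write $(T_x\sigma)_{x'}=\sigma_{x+x'}$.

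**Lemma 5 (Pair interactions).** *Let $Y\subset\mathcal A^{\mathbb Z^d}$ be a nonempty SFT, and let $o:\mathcal A\to\{0,1\}$. There are an admissible $\Delta$ on $\mathbb Z^d$, an integer $N$, constants $e_0,b_0$, and a local function $p\ge0$ on $\{\pm1\}^{\mathbb Z^d}$ such that, on every torus,*
$$
\sum_x\sigma_x(\Delta\sigma)_x=\sum_x\big[e_0+p(T_x\sigma)\big]. \tag{3}
$$
*The set $X=\{\sigma:p(T_x\sigma)=0\text{ for all }x\}$ is nonempty. Every symmetric law on $X$ is the law of $\gamma T_{ie_1}\sigma'$, where $(\gamma,i)$ is uniform in $\Gamma\times\{0,\dots,N-1\}$ and independent of $\sigma'$, and*
$$
\sum_{j=0}^{N-1}\sigma'_{(Nz_1+j,\,z_2,\dots,z_d)}=(-1)^{z_2}\big[b_0+2o(y_z)\big] \tag{4}
$$
*for a random $y\in Y$ with translation-invariant law.*

*Proof.* We work with spins $\tau_x=\pm1$, and set $\sigma_x=(-1)^{x_2}\tau_x$ in the last step. Let $\mathcal Q$ be the span of the constants, the products $\tau_0\tau_r$, and the *differences* $g\circ T_x-g$ with $g$ local. Differences sum to zero on a torus. Call $X$ a *ground set* if $X=\{\tau:p(T_x\tau)=0\text{ for all }x\}$ for some nonnegative $p\in\mathcal Q$.

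We use the following refinement rule. If $X$ is a ground set and $q\in\mathcal Q$ is nonnegative on $X$, then
$$
\{\tau\in X:q(T_x\tau)=0\text{ for all }x\}\quad\text{is a ground set.} \tag{5}
$$
Indeed, $\{q<0\}$ is compact and disjoint from $X$. There is therefore a finite set $W\ni0$ such that $P=\sum_{x\in W}p\circ T_x$ is positive on $\{q<0\}$. For large $K$, the function $q+KP$ is positive where $P>0$, and equals $q\ge0$ where $P=0$. This proves (5).

*Step 1: a rigid background containing free spins.* Put $M=2|\mathcal A|+1$ and
$$
q_j=2^{j+3}+3\quad(0\le j\le M),\qquad Q=8q_M,\qquad N=10Q,
$$
and let $E=\{0,1,q_0,\dots,q_M\}\subset\mathbb Z/Q\mathbb Z$. Call a cyclic word $u\in\{\pm1\}^{\mathbb Z/N\mathbb Z}$ *standard* if the following two conditions hold.

- Among the nonzero classes modulo 10, it equals $+1$ on $1,2,3$ and $-1$ on the others, or it equals $+1$ on $7,8,9$ and $-1$ on the others.
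- The set $B=\{s\in\mathbb Z/Q\mathbb Z:u_{10s}=1\}$ satisfies $\{0,1,q_0\}\subset B\subset E$.

We claim that some shift-invariant even quadratic polynomial has as its minimizers exactly the shifts, reflections and negatives of standard words. There are finitely many words, so it suffices to minimize several such polynomials in succession. They can then be combined with rapidly decreasing weights.

Choose one position in each class modulo 10. This gives a cyclic word $w$ of length ten. Let
$$
D_r=\#\{c:w_c\ne w_{c+r}\}=\tfrac12\sum_c(1-w_cw_{c+r}).
$$
We minimize three quantities in turn, each summed over all choices of positions.

1. The quantity $3D_1-D_3$ is nonnegative. It vanishes exactly when every run of equal signs has length at least three. There are then at most two runs.
2. On the remaining words $2-D_1$ is nonnegative. It vanishes exactly when there are two runs.
3. If the shorter run has length $\ell$, then $D_r=2\min(r,\ell)$ for $r\le5$. Thus $D_5-D_4$ is nonnegative, and vanishes exactly when $\ell\in\{3,4\}$.

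Every $w$ now has $3,4,6$ or $7$ plus signs. Changing one chosen position changes this number by at most one. After a global sign change, the number is therefore always $3$ or $4$. In particular, $u$ is nonconstant on at most one class modulo 10. After a shift, the first condition for a standard word holds, with $B$ arbitrary.

Put $n_t=|B\cap(B+t)|$. The average of $D_4-D_3$ over the choices of positions is $2|B|/Q$, and
$$
\sum_iu_iu_{i+10t}=10Q-4|B|+4n_t .
$$
Hence each $n_t$ agrees, on the remaining words, with a polynomial of the required kind. Minimize $\sum_{t\notin E-E}n_t$. This forces $B-B\subset E-E$.

The nonzero elements of $E-E$ are $\pm1$, $\pm(q_j-1)$, $\pm q_j$ and $q_i-q_j$. Their residues modulo 8 are $\pm1$, $\pm2$, $\pm3$ and $0$, respectively. Each has a unique representation as a difference of elements of $E$.

Suppose that $n_1>0$, and shift so that $0,1\in B$. For any other $s\in B$, both $s$ and $s-1$ lie in $E-E$. Comparing residues gives $s=q_j$ or $s=1-q_j$ for some $j$. The two types cannot both occur. Their difference $q_i+q_j-1$ has residue 5 and would have to equal some $-q_l$ modulo $Q$, whereas $0<q_i+q_j+q_l-1<Q$.

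Thus $B\subset E$ or $B\subset1-E$, and $n_1=1$. Maximizing $n_1$ and then $n_{q_0}$ proves the claim.

A minimizing word has a unique *frame*. By this we mean the sign change, reflection and shift that make it standard, together with the choice between the classes $1,2,3$ and $7,8,9$. The sign is fixed because a standard word has sum at most $-2Q$. The class of the origin is the unique nonconstant class. The origin and orientation are then fixed by the unique adjacent pair in $B$, together with $q_0\in B$ and $1-q_0\notin E$.

Two minimizing words that differ in one position have the same frame. Their sums have the same sign. Their nonconstant classes agree, since that class contains at least three spins of each sign, and so the differing position lies in it. Finally, one of the two sets $B$ contains the other, and the larger contains only one translate or reflection of $\{0,1,q_0\}$.

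We now pass to $\mathbb Z^d$. A *section* is a set of $N$ sites whose first coordinates represent all classes modulo $N$. On a section, $\tau$ spells a cyclic word. Subtract its minimum from the polynomial just constructed, and sum the result over all sections in $[-N,N]^d$. This gives a nonnegative element of $\mathcal Q$. Let $X_0$ be its ground set.

Sections in a box are connected by single-site changes, and neighboring boxes share a section. Hence, for $\tau\in X_0$, all these sections have the same frame. Call $\tau\in X_0$ standard if its words are standard. Then every element of $X_0$ has a unique representation
$$
\tau=\gamma T_{ie_1}\tau',\qquad\gamma\in\Gamma,\quad0\le i<N,\quad\tau'\text{ standard}. \tag{6}
$$
In a standard configuration the spins
$$
\tau_{(Nz_1+10q_j,\,z_2,\dots,z_d)}=2\eta_j(z)-1,\qquad1\le j\le M,\quad z\in\mathbb Z^d,
$$
are completely free, and the frame fixes all other spins. The standard configurations are invariant under $\Lambda=N\mathbb Z\times\mathbb Z^{d-1}$.

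*Step 2: couplings between the free spins.* Let $\chi$ be a local function that equals, on $X_0$, the indicator of being standard. For a local function $F$, put
$$
F^\sharp(\tau)=\sum_{\gamma\in\Gamma}(\chi F)(\gamma\tau).
$$
Write $\approx$ for equality on $X_0$ up to a sum of differences. Since $\chi$ is $\Lambda$-invariant on $X_0$, we have $(F\circ T_x)^\sharp\approx F^\sharp$ for $x\in\Lambda$.

Let $C_r=\sum_{i=0}^{N-1}\tau_{ie_1}\tau_{ie_1+r}$. By (6), $\sum_{\gamma,i}\chi(T_{-ie_1}\gamma\tau)=1$ on $X_0$. Multiply this identity by $\tau_0\tau_r$ and translate each term. We obtain
$$
\tau_0\tau_r\approx\sum_\gamma(\chi C_{\pm r})(\gamma\tau)\approx C_r^\sharp .
$$
The minus sign occurs when $\gamma$ includes the inversion. The last relation holds because the monomials of $C_{-r}$ are $\Lambda$-translates of those of $C_r$.

Let $\mathcal R$ be the space of local $F$ for which $F^\sharp$ agrees on $X_0$ with an element of $\mathcal Q$. It contains every $C_r$, and hence the constants. Take $r_1=10t$. On standard configurations, up to constants and $\Lambda$-translations of terms,
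$$
\tfrac14C_r=-\sum_{l=1}^M\eta_l(0)+
\begin{cases}
0,&t=4,\\
\eta_j(0),&t=q_j,\\
\eta_i(0)\eta_j(z),&r=(10(q_j-q_i)+Nz_1,z_2,\dots,z_d),\ i\ne j .
\end{cases}
$$
Here we used the unique representation of differences in $E$. Consequently $\mathcal R$ contains every $\eta_j(0)$, and every $\eta_i(0)\eta_j(z)$ with $i\ne j$.

Label the $M$ bits of a cell by $\eta_\alpha,\eta'_\alpha$ $(\alpha\in\mathcal A)$ and $\eta_*$. Omitting the argument $0$, set
$$
F=\Big(\sum_\alpha\eta_\alpha-1\Big)^2+\sum_\alpha(\eta_\alpha-\eta'_\alpha)^2+\Big(\eta_*-\sum_\alpha o(\alpha)\eta_\alpha\Big)^2+\sum_{(\alpha,\beta,i)}\eta_\alpha\,\eta'_\beta(e_i).
$$
The last sum is over the pairs $(\alpha,\beta)$ forbidden by $Y$ in direction $e_i$. Since $\eta^2=\eta$, we have $F\in\mathcal R$. Also $F\ge0$.

By (5), the configurations whose standard form encodes some $y\in Y$ make up a nonempty ground set $X$. Each cell then contains $2+o(y_z)$ nonzero bits, which gives (4). A symmetric law on $X$, conditioned on standard configurations, is $\Lambda$-invariant. The asserted decomposition of symmetric laws follows from (6).

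*Step 3: admissibility.* The set $X$ is invariant under $\tau\mapsto-\tau$, so its defining function $p$ can be taken even. The substitution $\sigma_x=(-1)^{x_2}\tau_x$ commutes with $\Gamma$ and $T_{e_1}$, and with all translations up to sign. It therefore preserves symmetric laws, and in the new variables
$$
p=\text{const}+\sum_rJ_r\sigma_0\sigma_r+\text{differences},\qquad J_r=J_{-r}.
$$
This gives (3). It remains to make the symbol $\varepsilon$ of these coefficients admissible without changing $X$.

Suppose that $r_1\equiv1$ and $s_1\equiv2$ or $3$ modulo 10, that $r_2$ is odd, and that $s_2$ is even. The function
$$
t_{r,s}=1+\sigma_0\sigma_r+\sigma_0\sigma_s+\sigma_r\sigma_s=4\cdot\mathbf 1\{\sigma_0=\sigma_r=\sigma_s\}
$$
vanishes on $X$. Otherwise $\tau_0=\tau_s=-\tau_r$, and some ten-letter word would have a run of length at most two. We may thus add any nonnegative multiple of $t_{r,s}$ to $p$. Its symbol is
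$$
\varepsilon_{r,s}(k)=3-\cos k\cdot r-\cos k\cdot s-\cos k\cdot(r-s)\ge0 .
$$

The vectors $s=2e_1,\,3e_1$ and $r=e_1+e_2,\ e_1+e_2+e_i$ $(i\ge3)$ generate $\mathbb Z^d$. The sum of the corresponding symbols is therefore at least $c|k|^2$ on $[-\pi,\pi]^d$, for some $c>0$. Adding a large multiple of it makes $\varepsilon$ positive away from $0$.

Next fix $s$, and let $r$ tend to infinity in the direction of a unit vector $\hat r$. The quadratic part of $\varepsilon_{r,s}/|r|^2$ tends to $(k\cdot\hat r)^2$. The convex cone generated by these quadratic parts is thus dense in the positive semidefinite forms, and so contains every positive definite form. A further finite addition makes the quadratic part of $\varepsilon$ equal to $K|k|^2$ for some $K>0$. Dividing by $K$ proves the lemma. ∎

A *profile* of order $b\ge1$ is a function $g:\mathbb Z^d\to\{\pm1\}$ with
$$
g(z+2^be_1)=-g(z),\qquad g(z+2^be_i)=g(z)\quad(i\ge2).
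$$
For $h>0$, let $\Psi_{g,h}(x)=\pm g(\lfloor x/h+U\rfloor)$, where $U$ is uniform in $[0,2^{b+1})^d$ and the sign is uniform and independent.

**Lemma 6 (All profiles from one rule).** *There are a nonempty SFT $Y\subset\mathcal A^{\mathbb Z^d}$ and a map $o:\mathcal A\to\{0,1\}$ with the following property. For every profile $g$ and every $h>0$, there are sequences $a_n\to0$ and $c_n>0$, with $c_na_n\to0$, such that*
$$
\Theta_n(f)=\pm c_na_n^d\sum_zf(a_nz)(-1)^{z_2}o(y_z)
$$
*satisfies $\rho_R(\Theta_n,\Psi_{g,h})\to0$ for every $R$. Here the sign is uniform and independent, and the convergence is uniform over translation-invariant laws of $y\in Y$.*

*Proof.* Enumerate all profiles computably as $g_1,g_2,\dots$, with orders $b_1,b_2,\dots$, so that each occurs infinitely often. Define
$$
k_1=1,\qquad m_n=k_n+(d-1)b_n+1,\qquad r_n=(d+2)(m_n+1),\qquad k_{n+1}=(n+2)r_n .
$$
Then $k_n<m_n<r_n<r_n+b_n<k_{n+1}$.

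Let $\mathbb Z_2$ denote the 2-adic integers, and let $v(t)$ be the position of the lowest nonzero binary digit of $t$. Write $I_n(t)$ for the number formed by the digits in positions $r_n,\dots,r_n+b_n$. If $v(t)=k_n$, read the digits in positions $k_n+1,\dots,m_n-1$ as $d-1$ numbers $j_2(t),\dots,j_d(t)$ of $b_n$ digits each, and set
$$
u_1(t)=g_n\big(I_n(t),j_2(t),\dots,j_d(t)\big),\qquad u_i(t)=\mathbf 1\{I_n(t)\equiv j_i(t)\bmod2^{b_n}\}\quad(i\ge2).
$$
If $v(t)$ is not one of the $k_n$, set all $u_i(t)=0$. Let $w(t)=\mathbf 1\{v(t)\in\{m_1,m_2,\dots\}\}$, and define
$$
F(z)=\prod_{i=1}^du_i(z_i)\prod_{i=2}^dw(z_i-z_1),\qquad z\in\mathbb Z_2^d . \tag{7}
$$

*Step 1: local rules produce the translates of $F$.* We use the following theorem [17, Theorem 1], also proved in [18]. Let $\mathcal Z$ be the set of two-sided sequences over a finite alphabet that avoid a computably enumerable list of words. Then some SFT on $\mathbb Z^2$ has a letter-to-letter image consisting exactly of the arrays $(z_1,z_2)\mapsto\alpha_{z_1}$ with $\alpha\in\mathcal Z$.

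Give $t\ne0$ the *label* $\ell(t)=v(t)\bmod3$. For $u\in\{u_1,\dots,u_d,w\}$, let $\mathcal Z_u$ consist of the sequences $\alpha$ for which some *phase* $s\in\mathbb Z_2$ satisfies
$$
\alpha_t=(\ell,u)(t+s)\qquad\text{for all }t\in\mathbb Z\text{ with }t+s\ne0 .
$$
The phases excluded by one letter at one position form a computable union of residue classes. A finite word is impossible exactly when these classes cover $\mathbb Z_2$. By compactness this is detected in finitely many steps, and a sequence containing no impossible word has a phase. The theorem therefore applies to $\mathcal Z_u$.

The phase is unique. If $s\ne s'$, choose $t$ with $v(t+s)=v(s-s')+1$. Then $v(t+s')=v(s-s')$, so the labels differ. The phase also depends continuously on the sequence, since its graph is closed.

Extend these planar SFTs constantly in the remaining directions, change coordinates unimodularly, and take their product. This gives an SFT on $\mathbb Z^d$ with layers displaying
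$$
(\ell,u_i)(z_i+s_i)\quad(1\le i\le d),\qquad(\ell,w)(z_i-z_1+s_i')\quad(2\le i\le d).
$$
For each $i\ge2$, add the rule that the labels of $z_1+s_1$, $z_i+s_i$ and $z_i-z_1+s_i'$ are never all different. Call the resulting SFT $Y$.

This rule forces $s_i'=s_i-s_1$. Indeed, suppose that $\delta=s_i'-s_i+s_1\ne0$. Choose $z$ so that the first two valuations are $v(\delta)+1$ and $v(\delta)+2$. The third is then $v(\delta)$, which violates the rule. Conversely, two of $v(t)$, $v(t')$ and $v(t-t')$ always agree. Taking all $s_i$ and $s_i'=s_i-s_1$ outside $\mathbb Z$ shows that $Y$ is nonempty.

Thus the product of the displayed values in $y\in Y$ is $F(z+s)$, except possibly where an argument in (7) vanishes. Let $o(y_z)=1$ if this product is $1$ at $z$ or $-1$ at $z-e_2$, and let $o(y_z)=0$ otherwise. The function $F$ vanishes when its second argument is odd. Away from the exceptional points, we therefore have
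$$
(-1)^{z_2}o(y_z)=(-1)^{s_2}\big[F^+(z+s)-F^-(z-e_2+s)\big], \tag{8}
$$
where $F^\pm$ are the positive and negative parts. Under any translation-invariant law on $Y$, the law of $s$ is invariant under the dense subgroup $\mathbb Z^d\subset\mathbb Z_2^d$. It is therefore Haar measure.

*Step 2: block sums.* Let $F_n$ be defined by (7), with $u_i(t)$ and $w(t)$ replaced by zero when $v(t)\ge k_{n+1}$. Put $P_n=2^{m_n+1}$. A *block* is a cube of side $P_n$ in which the digits $0,\dots,m_n$ of every coordinate vary and the higher digits are fixed. We claim that on each block
$$
\sum_{z\in\text{block}}F_n(z)=2\,g_n\big(I_n(z_1),\dots,I_n(z_d)\big). \tag{9}
$$
The right side is constant on the block because $r_n>m_n$.

Suppose that $F_n(z)\ne0$. Then all $v(z_i)$ equal the same $k_l$, with $l\le n$. Otherwise some $v(z_i-z_1)$ would be one of the $k$'s, and the corresponding factor $w$ would vanish.

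For $l<n$, flip the digit in position $r_l+b_l$ in every coordinate. This preserves the block, all valuations in (7), and the factors $u_i$ with $i\ge2$. It reverses the sign of $u_1$. These contributions therefore cancel.

For $l=n$, each $z_i$ with $i\ge2$ must agree with $z_1$ below position $m_n$ and differ from it at $m_n$. The factors $u_i$ then force $j_i(z_1)\equiv I_n(z_i)$ modulo $2^{b_n}$. This determines every varying digit except the digit $m_n$ of $z_1$. Exactly two points remain, and each contributes the value of $g_n$ in (9).

*Step 3: scaling.* Let $n$ run through the indices with $g_n=g$, and set
$$
a_n=h2^{-r_n}=hP_n^{-d-2},\qquad c_n=P_n^d/2 .
$$
Then $c_na_n\to0$. Fix $R$. The sum defining $\Theta_n(f)$, for $f\in\mathcal F_R$, involves a window of side $O(2^{r_n})$. Consider the event that some argument in (7), at a point $z+s$ with $z$ in or adjacent to this window, has valuation at least $k_{n+1}$. Its probability is $O(2^{r_n-k_{n+1}})=O(2^{-(n+1)r_n})$. Since $|\Theta_n(f)|=O(2^{r_n})$ always, this event is negligible in every fixed moment.

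Outside this event, (8) holds throughout the window with $F_n$ in place of $F$. Replace $f$ by a constant on each block and use (9). This gives
$$
\Theta_n(f)=\pm\int f(x)\,g(\lfloor x/h+U_n\rfloor)\,\mathrm dx+O(c_na_nP_n),\qquad U_n=2^{-r_n}\big(s\bmod2^{r_n+b_n+1}\big).
$$
The error is $O(1/P_n)$, uniformly on $\mathcal F_R$. The sign remains uniform and independent of $s$, and $U_n$ converges in law to $U$. All these estimates use only the law of $s$. ∎

*Proof of Proposition 4.* Apply Lemma 5 to the pair $(Y,o)$ of Lemma 6. This fixes $\Delta$ once and for all. Put
$$
f'(x)=f(Nx_1,x_2,\dots,x_d),\qquad\Psi'(x)=N\Psi(Nx_1,x_2,\dots,x_d),
$$
so that $\Psi(f)=\Psi'(f')$. Choose $A>0$ with $|\Psi'|\le A$.

We first approximate $\Psi'/A$ by fields $\Psi_{g,h}$. The unit ball of $L^\infty(\mathbb R^d)$ is compact and metrizable in the weak-$*$ topology. Convergence in law there implies convergence in each $\rho_R$, because $\mathcal F_R$ is compact in $L^1$.

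Given $\Psi'$, choose independent signs $\xi_z$ whose means are the averages of $\Psi'/A$ over the cubes $h(z+[0,1)^d)$. The process $\xi$ is stationary. With $U$ uniform in the unit cube, $\xi_{\lfloor x/h+U\rfloor}$ converges in law to $\Psi'/A$ as $h\to0$. Indeed, its pairing with a test function has the correct limiting conditional mean, and conditional variance $O(h^d)$.

Now fill a cube of side $2^b$ with independent samples of $\xi$ on cubes of side $2^{b'}$, and extend the result to a profile $g$. Let $b\to\infty$. By the law of large numbers, the frequency of each fixed pattern in $g$ approaches its probability under $\pm\xi$, up to an error $O(2^{-b'})$. Hence suitable deterministic $g$ and $h$ make $A\Psi_{g,h}$ arbitrarily close to $\Psi'$ in any given $\rho_R$.

Next let $\sigma$ have any symmetric law on $X$. Use the decomposition of Lemma 5. By (4) and the Lipschitz bound on $f\in\mathcal F_R$,
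$$
a^d\sum_xf(ax)(T_{ie_1}\sigma')_x=2a^d\sum_zf'(az)(-1)^{z_2}o(y_z)+O(a).
$$
The term containing $b_0$ is part of the error because its sign alternates. Take $a=a_n$ and $c=Ac_n/2$, with $a_n,c_n$ from Lemma 6. The error multiplied by $c$ tends to zero, and the law of $\Psi$ is $\Gamma$-invariant. We can therefore fix $a\le1/R$ and $c>0$ such that
$$
\rho_R\Big(f\mapsto c\,a^d\sum_xf(ax)\sigma_x,\ \Psi\Big)\le\frac1{2R} \tag{10}
$$
for every symmetric law on $X$.

It remains to approach these laws by measures of the form (1). For a real field $\psi$ on the torus, put
$$
H(\psi)=\sum_x\psi_x(\Delta\psi)_x,\qquad W(\psi)=H(\psi)-e_0L^d+\beta\sum_x(\psi_x^2-1)^2,
$$
and consider the probability measure $Z^{-1}e^{-\beta W}\mathrm d\psi$. Take $\beta$ large and $L\ge\beta$. Constants below are independent of $\beta$ and $L$.

Let $\sigma_x=\operatorname{sgn}\psi_x$ and $\delta_x=|\psi_x|-1$. We have $|H(\psi)-H(\sigma)|\le C\sum_x(|\delta_x|+\delta_x^2)$ and $(\psi_x^2-1)^2\ge\delta_x^2$. By (3),
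$$
W\ge W_0-CL^d/\beta,\qquad W_0=\sum_x\Big[p(T_x\sigma)+\frac\beta2\delta_x^2\Big].
$$
Restrict an element of $X$ to a box of side $L$ and make it periodic. Only $O(L^{d-1})$ of the terms $p(T_x\sigma)$ become nonzero. Fields within $1/\beta$ of this configuration at every site satisfy $W\le CL^d/\beta$, so $Z\ge(C\beta)^{-L^d}$. Jensen's inequality now yields
$$
e^{\beta\langle W_0\rangle/2}\le Z^{-1}e^{CL^d}\int e^{-\beta W_0/2}\,\mathrm d\psi\le(C'\beta)^{L^d}.
$$
By translation invariance, $\langle p(\sigma)\rangle+\frac\beta2\langle\delta_0^2\rangle=O(\beta^{-1}\log\beta)$.

Integration by parts gives $\beta\langle\psi_0^{2k+1}\partial_{\psi_0}W\rangle=(2k+1)\langle\psi_0^{2k}\rangle$. Together with Hölder's inequality and translation invariance, this implies
$$
\langle\psi_0^{2k+4}\rangle\le2\langle\psi_0^{2k+2}\rangle+(2k+1)\langle\psi_0^{2k}\rangle
$$
for large $\beta$. Every moment is therefore bounded uniformly in $\beta$ and $L$.

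Consequently, any sequence with $\beta\to\infty$ and $L\ge\beta$ has a subsequence along which $\psi$ converges locally, with all moments, to a symmetric law on $X$. Since $a$ is fixed, (10) involves finitely many spins and a compact set of coefficients. It follows that $\varphi=c\psi$ satisfies $\rho_R(\Phi,\Psi)\le1/R$ for all large $\beta$ and all $L\ge\beta$. The law of $\varphi$ is (1), with
$$
\zeta=-2\beta/c^2,\qquad\mu=-4\beta^2/c^2,\qquad\lambda=\beta^2/c^4 .
$$
This proves Proposition 4 and Theorem 1. Q.E.D.

&nbsp;

*Proof of Theorem 2:* Summing over the 24 neighbors gives
$$
16-3\varepsilon(k)=\omega(k):=\Big(\sum_i\cos k_i\Big)^2+\sum_i\sin^2k_i .
$$
The function $\omega$ vanishes at the six points of $(\mathbb R/2\pi\mathbb Z)^4$ that have two coordinates $\pi$ and two coordinates $0$. Near each zero $K$, we have $\omega(K+q)=|q|^2+O(|q|^4)$. On the $F_4$ lattice the six points define, in pairs, the three nontrivial characters
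$$
\kappa_1(x)=(-1)^{x_1+x_2},\qquad\kappa_2(x)=(-1)^{x_1+x_3},\qquad\kappa_3(x)=(-1)^{x_2+x_3}.
$$
They satisfy $\kappa_1\kappa_2\kappa_3=1$.

Let $a\to0$, and put
$$
L=2\lceil a^{-2}\rceil,\qquad g=a^{13},\qquad A=16+a^2m^2+3\Delta .
$$
The operator $A$ has symbol $\omega+a^2m^2>0$. Let $\langle\cdot\rangle_0$ be the Gaussian measure on the torus with covariance $C=A^{-1}$. Reweight it by $e^{-V}$ and rescale the field, where
$$
V=\frac g4\sum_x{:}\psi_x^4{:},\qquad\varphi=c\psi,\qquad c=\frac{2\sqrt2}{3ga^3}.
$$
Wick ordering is with respect to $C$, and only changes the mass term and a constant. Thus $\varphi$ has a law of the form (1), with $\zeta=-3/c^2$ and $\lambda=g/(4c^4)$.

We first show that $C(0)=O(1)$ and that
$$
a^{-2}C(x)=2C_m(ax)\sum_{j=1}^3\kappa_j(x)+o(1), \tag{11}
$$
uniformly for $ax$ in compact subsets of $\mathbb R^4\setminus\{0\}$. The infinite-volume covariance is
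$$
\int_{[-\pi,\pi]^4}\frac{e^{ik\cdot x}}{\omega(k)+a^2m^2}\,\frac{\mathrm d^4k}{(2\pi)^4},
$$
which is bounded uniformly in $a$. At distance $t$ from the zeros of $\omega$, the derivatives of order $l$ of $(\omega+a^2m^2)^{-1}$ are $O((t+a)^{-2-l})$.

Use a smooth partition of unity into the regions $t\lesssim a$ (index $j=0$) and $t\asymp2^ja$ ($j\ge1$). Five integrations by parts bound the $j$th contribution by a constant times $a^22^{-3j}|ax|^{-5}$. For fixed $j$, the substitution $k=K+aq$ shows that the contribution of each zero, divided by $a^2e^{iK\cdot x}$, converges to the corresponding part of $C_m(ax)$. Summing over $j$ and the six zeros proves (11) in infinite volume. The torus covariance is obtained by summing over images. By the same bound, the additional images contribute $O(a^2(aL)^{-5})$, which is negligible.

Next we remove the interaction from correlations of Wick cubes. Let $(ax_1,\dots,ax_k)$ range over a compact subset of $\mathbb R^{4k}_{\ne}$. There are $O(a^{-8})$ sites. Hence $V\ge-O(a^5)$, and every Gaussian $L^q$ norm of $V$ is $O(a^5)$. In particular, $\langle e^{-V}\rangle_0\to1$, and all moments of $\psi_x$ in the interacting measure are bounded.

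In a Wick pairing for $\langle V^j\prod_i{:}\psi_{x_i}^3{:}\rangle_0$, at most $4j$ of the $3k$ external legs end on interaction vertices. The remaining legs join distinct points $x_i$, and each such line is $O(a^2)$ by (11). All other lines are bounded by $C(0)$. Therefore
$$
\Big\langle V^j\prod_i{:}\psi_{x_i}^3{:}\Big\rangle_0=O(a^{5j}a^{3k-4j})=O(a^{3k+j}).
$$
Expand $e^{-V}$ through order $k$. Since $V$ is bounded below uniformly, the remainder contributes $O(a^{5(k+1)})$. Wick's theorem and (11) then give
$$
\Big\langle\prod_i{:}\psi_{x_i}^3{:}\Big\rangle=(\sqrt2\,a)^{3k}\Big\langle\prod_i{:}\Big(\sum_j\kappa_j(x_i)\chi_j(ax_i)\Big)^3{:}\Big\rangle+o(a^{3k}). \tag{12}
$$

Integration by parts in $\psi_x$ shows that $\langle(A\psi)_xG\rangle=-g\langle{:}\psi_x^3{:}\,G\rangle$ for every polynomial $G$ that does not depend on $\psi_x$. For distinct, pairwise nonadjacent sites, we may replace the factors one at a time:
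$$
\Big\langle\prod_i(A\psi)_{x_i}\Big\rangle=(-g)^k\Big\langle\prod_i{:}\psi_{x_i}^3{:}\Big\rangle . \tag{13}
$$

Fix $f\in C_c^\infty(\mathbb R^{4k}_{\ne})$, and write $f_a(x)=f(ax)$. With $b=16+a^2m^2$, apply the operator $\sum_{j<J}b^{-j-1}(-3\Delta)^j$ to $f_a$ in each of its $k$ variables, and call the result $u$. Since $f$ is smooth,
$$
A^{\otimes k}u=f_a+O(a^{2J}),\qquad u=16^{-k}f_a+O(a^2).
$$
All these functions are supported within a bounded number of lattice steps of the support of $f_a$. As $c=O(a^{-16})$, the first error makes a vanishing contribution to the Schwinger function when $J>8k$. By (13),
$$
\langle\Phi^{\otimes k}(f)\rangle=(-cg)^k(2a^4)^k\sum_{x_1,\dots,x_k}u(x_1,\dots,x_k)\Big\langle\prod_i{:}\psi_{x_i}^3{:}\Big\rangle+o(1).
$$

Insert (12) and expand each cube. Every term except $6\chi_1\chi_2\chi_3$ carries one of the nontrivial characters $\kappa_j$. These characters are periodic with mean zero, and they multiply continuous functions of compact support. Their Riemann sums therefore tend to zero. The surviving term has coefficient
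$$
-\frac{cg}{16}\cdot6(\sqrt2\,a)^3=-1
$$
at each point. Odd correlations vanish, so this sign has no effect. Thus (2) holds with the Schwinger functions of $\chi_1\chi_2\chi_3$. Q.E.D.

&nbsp;

*Proof of Theorem 3:* We use the two standard forms of reflection positivity for nearest-neighbor interactions [21]. Let $F$ be a real odd polynomial in the spins with $0<x_1<L/2$.

Let $\theta$ be the reflection $x_1\mapsto-x_1$. Conditioning on its two fixed planes gives $\langle F\,\theta F\rangle\ge0$, for either sign of $\zeta$.

Let $\theta'$ be the reflection $x_1\mapsto1-x_1$. Each bond crossing its planes has weight $\exp[|\zeta|\varphi_x(-\varphi_{\theta'x})]$. Expanding these exponentials proves reflection positivity for $\theta'$ composed with $\varphi\mapsto-\varphi$. Since $F$ is odd, this gives $\langle F\,\theta'F\rangle\le0$.

Now let $k$ be even, and take
$$
F=\Phi_n(f)+t\,\Phi_n^{\otimes(k-1)}(g),\qquad t\in\mathbb R .
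$$
Here $f\in C_c^\infty(\mathbb R^d)$ and $g\in C_c^\infty(\mathbb R^{d(k-1)}_{\ne})$ are supported where all first coordinates are positive. The two reflections differ by a translation of length $a_n$. A convergent sequence of distributions is equicontinuous by the Banach–Steinhaus theorem. Hence $\langle F\,\theta F\rangle$ and $\langle F\,\theta'F\rangle$ have the same limit, which must be zero.

The coefficient of $t$ gives $\int S_k\,(\theta f\otimes g)=0$. The limits $S_k$ are invariant under permutations and, again by equicontinuity, under translations. Thus $S_k$ vanishes whenever one point has a strictly smaller first coordinate than all the others. Such configurations are dense in $\mathbb R^{dk}_{\ne}$, so $S_k=0$ by continuity. The odd Schwinger functions vanish by symmetry. Q.E.D.

---

[1] M. Aizenman, Commun. Math. Phys. **86**, 1 (1982).

[2] J. Fröhlich, Nucl. Phys. B **200**, 281 (1982).

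[3] K. Gawędzki and A. Kupiainen, Commun. Math. Phys. **99**, 197 (1985); J. Feldman, J. Magnen, V. Rivasseau, and R. Sénéor, Commun. Math. Phys. **109**, 437 (1987); R. Bauerschmidt, D. C. Brydges, and G. Slade, J. Stat. Phys. **157**, 692 (2014).

[4] M. Aizenman and H. Duminil-Copin, Ann. of Math. **194**, 163 (2021); corrigendum, **199**, 479 (2024).

[5] R. Panis, arXiv:2309.05797.

[6] G. Gallavotti and V. Rivasseau, *A comment on $\varphi^4_4$ Euclidean field theory*, Phys. Lett. B **122** (1983).

[7] G. Gallavotti and V. Rivasseau, *$\Phi^4$ field theory in dimension 4: a modern introduction to its unsolved problems*, Ann. Inst. H. Poincaré Phys. Théor. **40**, 185 (1984).

[8] G. Gallavotti, Rev. Mod. Phys. **57**, 471 (1985).

[9] J. L. Alonso *et al.*, *Antiferromagnetism in four dimensions: search for non-triviality*, arXiv:hep-lat/9607077; for the $F_4$ lattice see also arXiv:hep-lat/9606017 and arXiv:hep-lat/9707030.

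[10] V. Branchina, H. Mohrbach, and J. Polonyi, Phys. Rev. D **60**, 045006 and 045007 (1999).

[11] H. Neuberger, Phys. Lett. B **199**, 536 (1987).

[12] K. Osterwalder and R. Schrader, Commun. Math. Phys. **31**, 83 (1973); **42**, 281 (1975).

[13] M. Gu, C. Weedbrook, Á. Perales, and M. A. Nielsen, Physica D **238**, 835 (2009).

[14] G. De las Cuevas and T. S. Cubitt, Science **351**, 1180 (2016).

[15] T. Kohler and T. Cubitt, *Translationally invariant universal classical Hamiltonians*, arXiv:1807.01715.

[16] M. Hochman, Invent. Math. **176**, 131 (2009).

[17] B. Durand, A. Romashchenko, and A. Shen, *Effective closed subshifts in 1D can be implemented in 2D*, in *Fields of Logic and Computation* (Springer, 2010), arXiv:1003.3103.

[18] N. Aubrun and M. Sablik, Acta Appl. Math. **126**, 35 (2013).

[19] J.-R. Chazottes and M. Hochman, Commun. Math. Phys. **297**, 265 (2010).

[20] W. Doeblin, Studia Math. **9**, 71 (1940).

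[21] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
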